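# A short proof of the pointwise bound for weighted Bergman kernels

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this note is to give a short proof of the main estimate of Dall'Ara's thesis [D1, Theorem 2.32], which is also the main result of [D2].

Given a weight $\varphi:\mathbb C^n\to\mathbb R$, the object of study is the kernel $B_\varphi(z,w)$ of the orthogonal projection of $L^2(\mathbb C^n,e^{-2\varphi})$ onto entire functions. Its off-diagonal exponential decay was established by Christ [C1] for $n=1$, and by Delin [De] for strictly plurisubharmonic weights. Dall'Ara replaced strict plurisubharmonicity with a lower bound $\Box_\varphi\ge\kappa^{-2}$ on the weighted Kohn Laplacian. Put

$$
\rho(z):=\sup\Big\{r>0:\ \sup_{B(z,r)}\Delta\varphi\le r^{-2}\Big\}. \tag{1}
$$

He proved that, if $\varphi$ belongs to a class of *admissible* $C^2$ plurisubharmonic weights, $\kappa\ge\rho$ is a bounded radius function, and $\Box_\varphi\ge\kappa^{-2}$, then

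$$
|B_\varphi(z,w)|\le C\,e^{\varphi(z)+\varphi(w)}\,\frac{\kappa(z)}{\rho(z)}\,\frac{e^{-\varepsilon d_\kappa(z,w)}}{\rho(z)^n\rho(w)^n}\qquad\forall z,w\in\mathbb C^n. \tag{2}
$$

Here $d_\kappa$ is the distance of the metric $\kappa^{-2}|dz|^2$, and $C,\varepsilon>0$ depend only on $\varphi$, $\kappa$ and $n$. All the definitions we need are recalled below.

Our argument gives somewhat more (Theorem 4.1). The factor $\kappa/\rho\ge1$ disappears, every $\varepsilon<2$ is allowed, and of admissibility only the $C^2$ regularity is used.

The original proof has several stages. One constructs $\Box_\varphi^{-1}$, derives a localization formula from the Morrey–Kohn–Hörmander identity, and proves Caccioppoli and Agmon inequalities. One then passes from canonical solutions of $\bar\partial$ to the kernel by Kerzman's method [K], which requires bounded local $\partial\bar\partial$-potentials.

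Berger, Dall'Ara and Son [BDS] later treated complete Hermitian manifolds with Ricci curvature bounded below, where a single metric plays the roles of both $\rho$ and $\kappa$. They replaced the last stage with a mean value inequality, but kept the inverse Laplacian, the localization formula and the Caccioppoli inequality. Two other approaches are known:

1. One may conjugate the Laplacian by exponentials and use elliptic regularity, as in [C2, §1.3] and [KMM].
2. One may use weighted variants of Hörmander's estimate, as in [De], [L], [B] and recently [LWZ]. This requires a pointwise lower bound on the complex Hessian of the weight or of a regularization of it.

In the present proof no operator is inverted, no $\bar\partial$ equation is solved, and no cut-off function appears. We apply the coercivity inequality once, to a single form, and find that $B_\varphi$ remains bounded when the norm is modified by a factor $e^b$ with $b$ slowly varying (Proposition 2.2). The kernel estimate then follows from the sub-mean value property.

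Several ideas are borrowed.

- Weighted bounds for the Bergman projection of this type were proved by Berndtsson and Charpentier [BC], from Hörmander's estimate and under a pointwise Hessian condition.
- The use of exponentials of a truncated distance is Agmon's [A], and the threshold $\varepsilon<2$ corresponds to the one in [BDS].
- Lemma 1.1 is the first step of Hörmander's duality argument [H].
- Lemmas 1.2, 3.1 and 3.2, and the passage from weighted $L^2$ bounds to pointwise ones, are standard. We include their proofs.

What is new, to our knowledge, is the direct derivation of Proposition 2.2 from coercivity, and the resulting proof of (2). No result from the works just cited is used.

## Notation

We write $B(z,r)$ for the open Euclidean ball and $\Delta$ for the Laplacian of $\mathbb R^{2n}\equiv\mathbb C^n$. For $(0,1)$-forms $u=\sum_j u_j\,d\bar z_j$ and $v=\sum_j v_j\,d\bar z_j$, the pointwise scalar product is $(u,v)=\sum_j u_j\overline{v_j}$. The pointwise norm of a $(0,2)$-form $\sum_{j<k}\omega_{jk}\,d\bar z_j\wedge d\bar z_k$ is given by $|\omega|^2=\sum_{j<k}|\omega_{jk}|^2$. Lagrange's identity then reads

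$$
|u\wedge v|^2+|(u,v)|^2=|u|^2|v|^2. \tag{3}
$$

If $b$ is a real function, then $|\bar\partial b|=\frac12|\nabla b|$.

## 1. Weighted Bergman spaces and the $\bar\partial$ complex

From now on $\varphi:\mathbb C^n\to\mathbb R$ is of class $C^2$. The symbols $\|\cdot\|_\varphi$ and $(\cdot,\cdot)_\varphi$ denote the $L^2$ norm and scalar product, of functions or forms, for the measure $e^{-2\varphi}d\mathcal L$, where $\mathcal L$ is Lebesgue measure.

Let $A^2(\mathbb C^n,\varphi)$ be the closed subspace of entire functions in $L^2(\mathbb C^n,\varphi)$, and let $B_\varphi$ be the orthogonal projection onto it. Evaluation at $z$ is continuous on this subspace, so it is represented by some $k_z\in A^2(\mathbb C^n,\varphi)$. The Bergman kernel is $B_\varphi(z,w):=\overline{k_z(w)}$, and

$$
(g,k_z)_\varphi=(B_\varphi g)(z)\qquad\forall g\in L^2(\mathbb C^n,\varphi). \tag{4}
$$

For $q=0,1$, let $\mathcal D_q(\bar\partial)$ be the space of square-integrable $(0,q)$-forms whose distributional $\bar\partial$ is square-integrable. On these domains $\bar\partial$ is closed and densely defined, and $\bar\partial\bar\partial=0$. Its kernel on functions is $A^2(\mathbb C^n,\varphi)$. We denote by $\bar\partial^*_\varphi$ the Hilbert space adjoint of $\bar\partial$ on functions, and by $\mathcal D_1(\bar\partial^*_\varphi)$ its domain.

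**Lemma 1.1.** *The functions $\bar\partial^*_\varphi u$, with $u\in\mathcal D_1(\bar\partial^*_\varphi)$ and $\bar\partial u=0$, form a dense subspace of $A^2(\mathbb C^n,\varphi)^\perp$.*

*Proof.* For a closed densely defined operator, the range of the adjoint is a dense subspace of the orthogonal complement of the kernel. It remains to see that restricting to $\bar\partial$-closed forms does not change the range of $\bar\partial^*_\varphi$.

Given $u\in\mathcal D_1(\bar\partial^*_\varphi)$, let $u'$ be its orthogonal projection onto the closed subspace of $\bar\partial$-closed forms. Since $\bar\partial\bar\partial=0$, the form $u-u'$ is orthogonal to the range of $\bar\partial$, that is, it lies in the kernel of $\bar\partial^*_\varphi$. Hence $u'\in\mathcal D_1(\bar\partial^*_\varphi)$ and $\bar\partial^*_\varphi u'=\bar\partial^*_\varphi u$. ∎

**Lemma 1.2.** *Let $\eta$ be a real bounded Lipschitz function. Multiplication by $\eta$ preserves $\mathcal D_q(\bar\partial)$ and $\mathcal D_1(\bar\partial^*_\varphi)$, and on these domains, respectively,*

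$$
\bar\partial(\eta u)=\eta\,\bar\partial u+\bar\partial\eta\wedge u,\qquad \bar\partial^*_\varphi(\eta u)=\eta\,\bar\partial^*_\varphi u-(u,\bar\partial\eta).
$$

*Proof.* The first formula holds in the sense of distributions for smooth $\eta$, and extends to Lipschitz $\eta$ by mollification. Its right-hand side is square-integrable. For the second, let $g\in\mathcal D_0(\bar\partial)$ and use the first:

$$
(\bar\partial g,\eta u)_\varphi=\big(\bar\partial(\eta g)-g\,\bar\partial\eta,\ u\big)_\varphi=\big(g,\ \eta\,\bar\partial^*_\varphi u-(u,\bar\partial\eta)\big)_\varphi.\qquad ∎
$$

## 2. Coercivity and weighted bounds for the Bergman projection

The Kohn Laplacian enters only through its quadratic form.

**Definition 2.1** ([D1]). Let $\kappa:\mathbb C^n\to(0,+\infty)$ be measurable. The operator $\Box_\varphi$ is *$\kappa^{-1}$-coercive* if

$$
\|\kappa^{-1}v\|_\varphi^2\le\|\bar\partial v\|_\varphi^2+\|\bar\partial^*_\varphi v\|_\varphi^2\qquad\forall v\in\mathcal D_1(\bar\partial)\cap\mathcal D_1(\bar\partial^*_\varphi). \tag{5}
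$$

The following proposition is the key step.

**Proposition 2.2.** *Assume that $\Box_\varphi$ is $\kappa^{-1}$-coercive. Let $b$ be a real bounded Lipschitz function such that $|\bar\partial b|\le\delta\kappa^{-1}$ almost everywhere, where $0\le\delta<1$. Then*

$$
\|e^bB_\varphi g\|_\varphi\le\frac{2}{1-\delta}\,\|e^bg\|_\varphi\qquad\forall g\in L^2(\mathbb C^n,\varphi).
$$

*Proof.* Write $g=h+f$, with $h\in A^2(\mathbb C^n,\varphi)$ and $f\perp A^2(\mathbb C^n,\varphi)$. By the triangle inequality, it suffices to show that for every such pair

$$
\|e^bf\|_\varphi\le\frac{1+\delta}{1-\delta}\,\|e^b(h+f)\|_\varphi. \tag{6}
$$

Since $e^b$ is bounded, Lemma 1.1 allows us to assume that $f=\bar\partial^*_\varphi u$ with $\bar\partial u=0$. By Lemma 1.2, the form $v:=e^bu$ lies in $\mathcal D_1(\bar\partial)\cap\mathcal D_1(\bar\partial^*_\varphi)$, and $\bar\partial v=\bar\partial b\wedge v$. Consider the two functions

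$$
p:=\bar\partial^*_\varphi v,\qquad q:=(v,\bar\partial b).
$$

By (3) and (5),

$$
\|\bar\partial v\|_\varphi^2+\|q\|_\varphi^2=\big\|\,|\bar\partial b|\,v\big\|_\varphi^2\le\delta^2\big(\|\bar\partial v\|_\varphi^2+\|p\|_\varphi^2\big),
$$

and therefore

$$
\|q\|_\varphi\le\delta\|p\|_\varphi. \tag{7}
$$

Next, Lemma 1.2 applied to $v$, with $\eta=e^{-b}$ and with $\eta=e^{b}$, gives

$$
e^bf=p+q,\qquad \bar\partial^*_\varphi(e^bv)=e^b(p-q).
$$

The range of $\bar\partial^*_\varphi$ is orthogonal to $h$, so the second identity implies $(e^bh,p-q)_\varphi=0$. Hence

$$
\begin{aligned}
\|p\|_\varphi^2-\|q\|_\varphi^2&=\operatorname{Re}\,(p+q,p-q)_\varphi=\operatorname{Re}\,\big(e^b(h+f),p-q\big)_\varphi\\
&\le\|e^b(h+f)\|_\varphi\,\big(\|p\|_\varphi+\|q\|_\varphi\big).
\end{aligned}
$$

Thus $\|p\|_\varphi-\|q\|_\varphi\le\|e^b(h+f)\|_\varphi$. Using (7) twice, we conclude that

$$
\|e^bf\|_\varphi\le(1+\delta)\|p\|_\varphi\le\frac{1+\delta}{1-\delta}\big(\|p\|_\varphi-\|q\|_\varphi\big)\le\frac{1+\delta}{1-\delta}\,\|e^b(h+f)\|_\varphi.\qquad ∎
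$$

## 3. Intermezzo: radius functions and a mean value inequality

A Borel function $\kappa:\mathbb C^n\to(0,+\infty)$ is a *radius function* if, for some constant $C_\kappa$ and every $x$,

$$
C_\kappa^{-1}\kappa(x)\le\kappa(y)\le C_\kappa\,\kappa(x)\qquad\forall y\in B(x,\kappa(x)).
$$

In particular $\kappa^{-1}$ is locally bounded. The distance $d_\kappa(x,y)$ is the infimum of $\int|\gamma'|/\kappa(\gamma)$ over piecewise $C^1$ curves $\gamma$ from $x$ to $y$. Taking a segment for $\gamma$, we get

$$
d_\kappa(x,y)\le C_\kappa\qquad\forall y\in B(x,\kappa(x)). \tag{8}
$$

**Lemma 3.1.** *Let $\kappa$ be a bounded radius function, $z\in\mathbb C^n$ and $R\ge0$. Then $\beta:=\min\{d_\kappa(z,\cdot),R\}$ is bounded and Lipschitz, and $|\nabla\beta|\le\kappa^{-1}$ almost everywhere.*

*Proof.* For every unit vector $\xi$ and $t>0$,

$$
|\beta(x+t\xi)-\beta(x)|\le d_\kappa(x,x+t\xi)\le\int_0^t\frac{ds}{\kappa(x+s\xi)},
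$$

so $\beta$ is locally Lipschitz. Since $d_\kappa(z,x)\ge|z-x|/\sup\kappa$, it is constant outside a ball, and hence globally Lipschitz.

Lebesgue's differentiation theorem on lines parallel to $\xi$, together with Fubini's theorem, gives $|\partial_\xi\beta|\le\kappa^{-1}$ almost everywhere. To conclude, let $\xi$ range over a countable dense subset of the sphere and use Rademacher's theorem. ∎

We now turn to the function $\rho$ of (1), which is positive because $\Delta\varphi$ is locally bounded.

**Lemma 3.2.** *If $h$ is entire and $\rho(x)<+\infty$, then*

$$
|h(x)|^2e^{-2\varphi(x)}\le\frac{c_n}{\rho(x)^{2n}}\int_{B(x,\rho(x))}|h|^2e^{-2\varphi}\,d\mathcal L,\qquad c_n:=\frac{2\cdot n!}{\pi^n}.
$$

*Proof.* We may assume $h\not\equiv0$. Put $r=\rho(x)$. By (1), $\Delta\varphi\le r^{-2}$ on $B(x,r)$, so

$$
\psi(y):=\frac{|y-x|^2}{2nr^2}-2\varphi(y)
$$

satisfies $\Delta\psi=2r^{-2}-2\Delta\varphi\ge0$ there. Then $\log|h|^2+\psi$ is subharmonic on $B(x,r)$, and so is its exponential $|h|^2e^\psi$. Apply the sub-mean value property to the latter, noting that $\psi(x)=-2\varphi(x)$, that $e^\psi\le2e^{-2\varphi}$ on the ball, and that the ball has volume $\pi^nr^{2n}/n!$. ∎

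## 4. The pointwise bound for the kernel

**Theorem 4.1.** *Let $\varphi:\mathbb C^n\to\mathbb R$ be $C^2$, let $\rho$ be given by (1), and assume that:*

1. *$\kappa$ is a bounded radius function;*
2. *$\kappa\ge\rho$ everywhere;*
3. *$\Box_\varphi$ is $\kappa^{-1}$-coercive.*

*Then for every $\varepsilon\in(0,2)$ and all $z,w\in\mathbb C^n$,*

$$
|B_\varphi(z,w)|\le\frac{4c_n\,e^{2\varepsilon C_\kappa}}{2-\varepsilon}\;e^{\varphi(z)+\varphi(w)}\,\frac{e^{-\varepsilon d_\kappa(z,w)}}{\rho(z)^n\rho(w)^n}.
$$

Hypotheses 1–3 are exactly those imposed on $\kappa$ in [D1, Theorem 2.32]. Since admissible weights are $C^2$ and $\kappa(z)/\rho(z)\ge1$, the theorem implies (2) in full generality.

*Proof.* Fix $z,w$ and define

$$
b:=\varepsilon\min\{d_\kappa(z,\cdot),\,d_\kappa(z,w)\},
$$

so that $b(z)=0$ and $b(w)=\varepsilon d_\kappa(z,w)$. By Lemma 3.1, both $b$ and $-b$ satisfy the hypotheses of Proposition 2.2 with $\delta=\varepsilon/2$.

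For every $x$, hypothesis 2 and (8) give $|b-b(x)|\le\varepsilon C_\kappa$ on $B(x,\rho(x))$. Lemma 3.2 therefore yields, for every $h\in A^2(\mathbb C^n,\varphi)$ and either choice of sign,

$$
e^{\pm b(x)}|h(x)|\le M(x)\,\|e^{\pm b}h\|_\varphi,\qquad M(x):=\sqrt{c_n}\,e^{\varepsilon C_\kappa}\,\frac{e^{\varphi(x)}}{\rho(x)^n}. \tag{9}
$$

We use in turn (4), then (9) at $x=z$ with the minus sign, and then Proposition 2.2 for $-b$:

$$
\begin{aligned}
\|e^bk_z\|_\varphi^2=(e^{2b}k_z,k_z)_\varphi&=B_\varphi(e^{2b}k_z)(z)\\
&\le M(z)\,\|e^{-b}B_\varphi(e^{2b}k_z)\|_\varphi\le\frac{4M(z)}{2-\varepsilon}\,\|e^bk_z\|_\varphi.
\end{aligned}
$$

All these norms are finite because $b$ is bounded, so $\|e^bk_z\|_\varphi\le4M(z)/(2-\varepsilon)$. Finally, (9) at $x=w$ with the plus sign gives

$$
|B_\varphi(z,w)|=|k_z(w)|\le M(w)\,e^{-b(w)}\,\|e^bk_z\|_\varphi\le\frac{4}{2-\varepsilon}\,M(z)M(w)\,e^{-\varepsilon d_\kappa(z,w)},
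$$

which is the asserted bound. ∎
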